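\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\MQ}{\mathbb Q}
\newcommand{\MZ}{\mathbb Z}
\newcommand{\MC}{\mathbb C}
\newcommand{\MF}{\mathbb F}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}

\title[Tautological classes without localization]{Tautological classes over BSU(2) \\ without localization or transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reinhold's theorem on the tautological classes of $SU(2)$-actions on rationally odd manifolds. It consists of removing one fixed point of a maximal torus and applying the Gysin sequence. By a separate short argument, we show that every closed manifold with a non-trivial smooth $SU(2)$-action is the fiber of a smooth bundle over $BSU(2)$ that comes from no action, as Reinhold conjectured.
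\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $W$ be a closed, connected, oriented smooth manifold of dimension $2n$. The Borel construction turns a smooth action of a Lie group $G$ on $W$ into a \emph{smooth $W$-bundle} over $BG$, that is, a bundle with fiber $W$ whose structure group is the group $\Diff(W)$ of orientation-preserving diffeomorphisms. We use the terminology of Reinhold \cite{Rei19}, who asked which bundles arise in this way.

\begin{Def}
A smooth $W$-bundle over $BG$ is \emph{kinetic} if it is isomorphic to the Borel construction of a smooth action. The manifold $W$ is \emph{rationally odd} if $H^{2j}(W;\MQ)=0$ for $0<j<n$.
\end{Def}

The main theorem of \cite{Rei19} restricts the tautological classes $\kappa_{ep_i}$ of a kinetic bundle over $BSU(2)$. Our purpose is to give a simpler proof of it. We write $c_2\in H^4(BSU(2);\MZ)$ for the second Chern class.

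\begin{ThmA}[Reinhold]
Let $W$ be rationally odd with $\chi(W)<0$, and let $s\colon BSU(2)\to B\Diff(W)$ be induced by a non-trivial smooth action. Define $b_1,\dots,b_n\in\MQ$ by
\[
s^*\kappa_{ep_i}=b_i\,\chi(W)\,c_2^i\in H^{4i}(BSU(2);\MQ).
\]
Then every $b_i$ is an integer, and $\gcd(b_1,\dots,b_n)$ is a power of $2$.
\end{ThmA}

Reinhold obtains non-kinetic bundles with these fibers by combining Theorem A with Sullivan's maps $\psi_k\colon BSU(2)\to BSU(2)$, which are recalled in Section~\ref{sec:nonkinetic}. He conjectures that the construction works without any assumption on the cohomology of $W$. We prove his second main result in this stronger form, independently of Theorem A.

\begin{ThmB}
Let $s\colon BSU(2)\to B\Diff(W)$ be induced by any non-trivial smooth action. For every odd $k>1$, the bundle classified by $s\circ\psi_k$ is non-kinetic.
\end{ThmB}

The proof of Theorem A in \cite{Rei19} has three main ingredients. The localization theorem in equivariant cohomology shows, following Randal-Williams \cite[Example 3.4]{RW18}, that a maximal torus has connected fixed set. The Becker--Gottlieb transfer and its additivity \cite{BG75,BM76} express $\kappa_{ep_i}$ through the weights along that set. Finally, the classification of the real representations of $SU(2)$ and an inspection of orbits produce a weight $\pm1$ or $\pm2$.

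We use none of the three. The first two are replaced by Lemma~\ref{lem:circle}, which needs only one non-isolated fixed point, and the third by Lemma~\ref{lem:kernel}, which says that an element of odd order cannot act trivially on a tangent space. From \cite{Rei19} we keep the restriction to the torus, the concluding step with a monic polynomial, and the idea of composing with $\psi_k$.

The identity behind Lemma~\ref{lem:circle} is close to the relation $\chi(W)c=\kappa_{ec}$, which Galatius, Grigoriev and Randal-Williams \cite{GGRW17} proved modulo nilpotent elements for bundles with a section and fiber $\#^g(S^n\times S^n)$, $n$ odd. The cup product argument we use for it is the familiar one from Lusternik--Schnirelmann theory. The rigidity of isometries, and the resulting free action on frames, are also classical, see \cite{Kob72}. More recent work constructs non-kinetic bundles for finite groups \cite{KPT26,KRW26}. We know of no earlier proof of Theorem B in the generality stated.

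\section{Recollections on characteristic classes}

For a smooth $W$-bundle $\pi\colon E\to B$, let $e,p_i\in H^*(E;\MQ)$ be the Euler and Pontryagin classes of the vertical tangent bundle. Integration along the fibers is an $H^*(B;\MQ)$-linear map $\int_\pi\colon H^*(E;\MQ)\to H^{*-2n}(B;\MQ)$ which commutes with pullbacks and satisfies $\int_\pi e=\chi(W)$. By definition, $\kappa_{ep_i}=\int_\pi e\,p_i$.

For a $G$-space $Y$ we put $Y_G=EG\times_GY$. Thus the bundle of an action is $W_G\to BG$, and its vertical tangent bundle is $(TW)_G$.

If $X\to B$ is the sphere bundle of an oriented vector bundle of rank $r$ with Euler class $\varepsilon$, then the Gysin sequence \cite[\S12]{MS74} contains, for any coefficient ring, the exact piece
\begin{equation}\label{eq:gysin}
H^{j-r}(B)\xrightarrow{\ \cdot\,\varepsilon\ }H^j(B)\longrightarrow H^j(X).
\end{equation}

\section{Circle actions}

In this section cohomology has rational coefficients. Let $T=S^1$ act smoothly on $W$. We write $\gamma$ for the Euler class of $ET\to BT$ and for its pullbacks, so that $H^*(BT)=\MQ[\gamma]$.

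At a fixed point $x$, the tangent space is isomorphic to $\MC^n$ with $z\in T$ acting as $\operatorname{diag}(z^{a_1},\dots,z^{a_n})$. The integers $a_j$ are the \emph{weights} at $x$. The exponential map of an invariant metric identifies a small open ball in this representation with an invariant neighborhood $D$ of $x$. Since $D_T$ deformation retracts to $\{x\}_T=BT$, the Whitney sum formula gives
\begin{equation}\label{eq:local}
e|_{D_T}=a_1\cdots a_n\,\gamma^n,\qquad p_i|_{D_T}=\sigma_i\,\gamma^{2i},
\end{equation}
where $\sigma_i\in\MZ$ is the $i$-th elementary symmetric polynomial in $a_1^2,\dots,a_n^2$.

\begin{Lem}\label{lem:circle}
If $W$ is rationally odd and $\chi(W)<0$, then there is a fixed point $x$ such that the bundle $W_T\to BT$ has $\kappa_{ep_i}=\chi(W)\,\sigma_i\,\gamma^{2i}$ for $1\le i\le n$, with $\sigma_i$ formed from the weights at $x$.
\end{Lem}

\begin{proof}
The zeros of the vector field generating the action are the fixed points, and its linearization at such a point has determinant $(a_1\cdots a_n)^2$. If this number were never $0$, every zero would have index $+1$, and the Poincar\'e--Hopf theorem would give $\chi(W)\geq0$. Hence some fixed point $x$ has a weight equal to $0$. For the ball $D$ around $x$, it follows that $e|_{D_T}=0$ and that $D$ contains a fixed point $y\neq x$.

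Let $U=W\setminus\{x\}$. Removing a point does not change cohomology in degrees $\le 2n-2$ and kills it in degree $2n$, so $H^{2j}(U)=0$ for all $j>0$. By \eqref{eq:gysin} for the circle bundle $ET\times U\to U_T$, multiplication by $\gamma$ maps $H^{2j-2}(U_T)$ onto $H^{2j}(U_T)$ for all $j>0$. As $U$ is connected, $H^{2j}(U_T)$ is therefore spanned by $\gamma^j$.

In particular, the class $\alpha=p_i-\sigma_i\gamma^{2i}$ restricts to $\lambda\gamma^{2i}$ on $U_T$ for some $\lambda\in\MQ$. By \eqref{eq:local} it vanishes on $BT=\{y\}_T\subset U_T\cap D_T$, so $\lambda=0$.

Thus $e$ lifts to $H^*(W_T,D_T)$ and $\alpha$ lifts to $H^*(W_T,U_T)$. The open sets $D_T$ and $U_T$ cover $W_T$, so $e\alpha$ lifts to $H^*(W_T,W_T)=0$. This says that $e\,p_i=\sigma_i\gamma^{2i}e$, and we conclude by integrating along the fibers.
\end{proof}

\section{The kernel of an action of SU(2)}

The following standard observation is all we need to know about $SU(2)$-actions.

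\begin{Lem}\label{lem:kernel}
Let $SU(2)$ act smoothly and non-trivially on $W$. If $g\in SU(2)$ fixes a point $x$ and acts trivially on $T_xW$, then $g$ acts trivially on $W$ and $g=\pm1$.
\end{Lem}

\begin{proof}
For an invariant metric we have $g\exp_x(v)=\exp_x(v)$ for all $v\in T_xW$, and $\exp_x$ is surjective because $W$ is closed and connected. So $g$ lies in the kernel of the action. This is a proper closed normal subgroup of $SU(2)$, hence contained in the center $\{\pm1\}$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}
Apply Lemma~\ref{lem:circle} to the diagonal circle $T\subset SU(2)$, obtaining a point $x$ with weights $a_1,\dots,a_n$. The class $c_2$ restricts to $-\gamma^2$ on $BT$, so $b_i=(-1)^i\sigma_i$. These numbers are integers, and
\[
u^n+b_1u^{n-1}+\dots+b_n=(u-a_1^2)\cdots(u-a_n^2)\in\MZ[u].
\]
Suppose that an odd prime $p$ divides every $b_i$. Substituting $u=a_j^2$ shows that $p$ divides every $a_j$. An element of order $p$ in $T$ then fixes $x$ and acts trivially on $T_xW$, which contradicts Lemma~\ref{lem:kernel}. Hence $\gcd(b_1,\dots,b_n)$ is divisible by no odd prime, so it is non-zero and a power of $2$.
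\end{proof}

\section{Non-kinetic bundles over BSU(2)}\label{sec:nonkinetic}

From now on $G=SU(2)$. As in \cite{Rei19}, the bundles are built from the following maps. We use nothing about them beyond the stated formula.

\begin{Thm}[Sullivan {\cite[Corollary 5.10]{Sul05}}]
For every odd $k\geq1$ there is a map $\psi_k\colon BG\to BG$ with $\psi_k^*c_2=k^2c_2$ in $H^4(BG;\MZ)$.
\end{Thm}

Let $\Fr(W)$ be the manifold of all ordered bases of tangent spaces of $W$. For a smooth $W$-bundle $E\to BG$, let $\Fr(E)\to BG$ be the associated bundle with fiber $\Fr(W)$. Given a prime $p$, call $E$ \emph{$p$-nilpotent} if some power of $c_2$ pulls back to zero in $H^*(\Fr(E);\MF_p)$. This depends only on the isomorphism class of $E$.

\begin{Lem}\label{lem:frames}
A kinetic bundle over $BG$ is $p$-nilpotent either for all odd primes $p$ or for none.
\end{Lem}

\begin{proof}
If the action is trivial, then $\Fr(W_G)\to BG$ has a section, so no power of $c_2$ pulls back to zero. Suppose it is non-trivial, with kernel $K$. By Lemma~\ref{lem:kernel}, $K\subset\{\pm1\}$ and the compact group $G/K$ acts freely on $\Fr(W)$. Hence $\Fr(W)/G$ is a manifold, and
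\[
\Fr(W_G)=EG\times_G\Fr(W)\longrightarrow\Fr(W)/G
\]
is a fiber bundle with fiber $BK$. For odd $p$ this fiber is $\MF_p$-acyclic, so $H^*(\Fr(W_G);\MF_p)$ is the cohomology of a manifold and vanishes in large degrees.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E=\psi_k^*W_G$ be the bundle classified by $s\circ\psi_k$. We show that it violates Lemma~\ref{lem:frames}.

Let $q$ be an odd prime not dividing $k$. We have just seen that $W_G$ is $q$-nilpotent. Pulling back along the map $\Fr(E)\to\Fr(W_G)$ that covers $\psi_k$, we find that $k^2c_2$ is nilpotent in $H^*(\Fr(E);\MF_q)$. Since $k$ is invertible modulo $q$, the bundle $E$ is $q$-nilpotent.

Now let $p$ be a prime dividing $k$, which is necessarily odd, and let $f\colon X\to BG$ be the principal $G$-bundle classified by $\psi_k$. It is the sphere bundle of $X\times_G\MC^2$, whose Euler class $k^2c_2$ vanishes modulo $p$. By \eqref{eq:gysin}, $f^*$ is injective on cohomology with coefficients in $\MF_p$. But $f$ factors through $\Fr(E)=X\times_G\Fr(W)$, by the map $\xi\mapsto[\xi,\phi]$ for any fixed $\phi\in\Fr(W)$. Hence $H^*(BG;\MF_p)=\MF_p[c_2]$ injects into $H^*(\Fr(E);\MF_p)$, and $E$ is not $p$-nilpotent.
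\end{proof}

\begin{Rem}
The proof recovers the set of primes dividing $k$ from the bundle $E$, so there are infinitely many non-isomorphic non-kinetic $W$-bundles over $BSU(2)$. It uses neither the orientation of $W$ nor the parity of its dimension. Connectedness can be dropped too: $G$ preserves each component of $W$, so every component of the total space of a kinetic bundle is again a kinetic bundle, and one applies Theorem B to a component on which $G$ acts non-trivially. Thus Reinhold's conjecture holds for all closed manifolds.
\end{Rem}

\section{A remaining question}

Reinhold also asks for non-kinetic bundles over $BS^1$. The construction in Theorem B cannot supply any. Every self-map of $BS^1$ is homotopic to one induced by a homomorphism, so pulling back along it takes kinetic bundles to kinetic bundles.

\end{document}
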